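\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\avg}{^{\mathrm{avg}}}
\DeclareMathOperator{\conv}{conv}

\title{Instance-Optimal Convex Hulls Without an Adversary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of the theorem of Afshani, Barbay, and Chan that 2-d and 3-d convex hulls admit an instance-optimal algorithm. The theorem provides one deterministic algorithm whose time on any point set, in its worst order, is within a constant factor of the time that any multilinear decision tree needs on that set in random order.

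The main simplification is in the lower bound. The original proof runs an adversary on a partition tree and then randomizes the adversary. We instead use Carath\'eodory's theorem to turn a run of the algorithm into a short description of the input order. This argument treats random order directly and works in every constant dimension. Unlike the more recent counting proof for the plane, it does not ask the algorithm to output witnesses. It also applies to nondeterministic algorithms. For the upper bound, we give a version of the original 3-d algorithm that covers both dimensions and needs no second analysis to fit the multilinear model.
\end{abstract}

\section{Introduction}

\paragraph{Instance optimality: the model.}
Some point sets have convex hulls that are much easier to compute than others, even when the input and output sizes agree. Afshani, Barbay, and Chan~\cite{ABC} asked for a single algorithm that is as fast, on every set, as an algorithm designed for that set. The competitor may know the points but not the order in which they arrive, and it must remain correct on all other inputs. We recall their definitions.

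\begin{definition}
A real function of several points of $\R^d$ is \emph{multilinear} if it is affine in each point separately. For a constant $c$, the class $\A_c$ consists of the algorithms that inspect their input only by asking whether $f(x_{i_1},\dots,x_{i_a})>0$, where $f$ is multilinear, $a\le c$, and the indices are distinct. Each such test takes at least one unit of time.
\end{definition}

\begin{definition}
Write $T_A(S)$ and $T_A\avg(S)$ for the maximum and the mean running time of $A$ over the $n!$ orderings of an $n$-point set $S$. Write $\OPT(S)$ and $\OPT\avg(S)$ for their minima over the correct algorithms in $\A_c$. A correct $A\in\A_c$ is \emph{instance-optimal in the random-order setting} if $T_A(S)=O(\OPT\avg(S))$ for all $S$. The weaker requirement $T_A(S)=O(\OPT(S))$ defines the \emph{order-oblivious setting}.
\end{definition}

As in~\cite{ABC}, inputs are nondegenerate. For us this means that no $d+1$ points lie on a hyperplane, and that the corresponding condition holds in each projection to a coordinate subspace. We assume $n\ge d+2$. Logarithms are binary, and hidden constants depend only on $c$ and $d$.

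\paragraph{Convex hull: the main result.}
We prove the main theorem of~\cite{ABC}. The quantity $\HH(S)$ is the structural entropy, defined in Section~\ref{sec:warm}.

\begin{theorem}[Afshani, Barbay, and Chan]\label{thm:main}
For $d\in\{2,3\}$, there is a deterministic convex hull algorithm $A$ that is instance-optimal in the random-order setting, in $\A_c$ for every constant $c\ge15$. For every $S$, each of $T_A(S)$, $\OPT(S)$, and $\OPT\avg(S)$ is $\Theta(n(\HH(S)+1))$.
\end{theorem}

The condition on $c$ serves only to put $A$ itself in the class. The lower bound holds for every $c$.

\paragraph{Techniques.}
The lower bound of~\cite{ABC} builds a partition tree on $S$, and an adversary answers tests by pushing points down the tree. A lemma on the zeros of multilinear functions over products of polytopes shows that this can be done slowly, and an amortization handles cells that fill up. Random order takes a second, randomized adversary, a Chernoff bound, and conditioning on an event of small probability.

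Our proof uses none of these. Consider a finished run and let one input point move while the others stay fixed. The positions that leave the run unchanged form a convex set. Carath\'eodory's theorem gives a simplex in its closure that contains the point and depends on only $O(1)$ other input points. Correctness forces this simplex to lie inside the hull or to contain only $O(1)$ points of $S$. Someone who knows the run and those few other points can therefore identify the moving point cheaply. A constant fraction of these savings can be collected at once, and they total $\Omega(n\HH(S))$ bits. Since a random ordering cannot be compressed, the run must be that long.

For the upper bound we keep the plan of~\cite{ABC}: in rounds of doubling cost, partition the remaining points and discard the cells that lie inside the hull. A test may fail to be multilinear when one point helps to define both a cell and a hull facet. The original proof repairs this by changing the pruning rule and redoing the analysis with two nested partitions. We simply let each point define cells in at most one round. Any simplex inside the hull is then affected in at most 16 rounds.

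Besides elementary facts about polytopes and prefix codes, the lower bound uses nothing. The upper bound quotes three standard results: equipartitions by two lines or three planes, linear-time $\eps$-approximations, and $O(n\log n)$-time convex hull algorithms.

\paragraph{Related work.}
The closest earlier arguments also encode the input order. The appendix of~\cite{ABC} does so for 2-d maxima in the comparison model, and expresses doubt that the method reaches other problems. Van der Hoog, Rotenberg, and Rutschmann~\cite{HRR} give a counting proof that the algorithm of Kirkpatrick and Seidel~\cite{KS}, with McQueen's modification, is optimal. They extend it to partly sorted inputs in~\cite{HRR2}. Their proof allows arbitrary tests, but it is planar and changes the problem: the output must name a triangle around each interior point. It is also organized around the recursion tree of that algorithm. Lemma~\ref{lem:witness} below removes the need for witnesses in the output, and Lemma~\ref{lem:name} replaces the planar counting.

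On the algorithmic side, Eppstein, Goodrich, Illickan, and To~\cite{EGIT} simplify the partitioning step of the 3-d algorithm by using randomization. Theorem~\ref{thm:main} calls for a deterministic algorithm. Other borrowed ideas are credited where they are used.

\section{Warm-Up: Naming a Point in a Simplex}\label{sec:warm}

We start with the measure of difficulty and its meaning in terms of bits.

\begin{definition}
A subset of $S$ is \emph{safe} if it lies in a closed $d$-simplex contained in $\conv S$. The \emph{structural entropy} $\HH(S)$ is the minimum of
\[
\sum_k \frac{|S_k|}{n}\log\frac{n}{|S_k|}
\]
over all partitions of $S$ into safe sets $S_1,S_2,\dots$.
\end{definition}

Subsets of safe sets are safe, and so is every set of at most $d+1$ points of $S$.

Naming a point of $S$ normally takes $\log n$ bits. The next lemma says that knowing \emph{any} safe set containing the point saves about $\HH(S)/2$ bits on average.

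\begin{lemma}\label{lem:name}
There are numbers $g(p)\ge0$, for $p\in S$, with $\sum_p g(p)\ge n\HH(S)/2$ and the following property. Every safe set $X$ has a prefix code in which each $p\in X$ has length at most $\log n-g(p)+2$.
\end{lemma}

\begin{proof}
Partition $S$ greedily: let $S_k$ be a largest safe subset of $S\setminus(S_1\cup\dots\cup S_{k-1})$. For $p\in S_k$, set $g(p)=\frac12\log(n/|S_k|)$. The bound on the sum follows from the definition of $\HH(S)$.

List a safe set $X$ by decreasing index $k$, breaking ties arbitrarily. If $p\in S_k$ has position $r$ in the list, then the first $r$ points form a safe set that was available at step $k$. Hence $r\le|S_k|$.

Since $\sum_{r=1}^n 1/(2\sqrt{rn})\le1$, Kraft's inequality gives a prefix code in which position $r$ has length $\lceil\log(2\sqrt{rn})\rceil$. For $r\le|S_k|$, this is at most $\log n-g(p)+2$.
\end{proof}

\begin{remark}
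The greedy partition and the inequality $r\le|S_k|$ are familiar from minimum entropy set cover~\cite{HK,CFJ}.

The paper~\cite{ABC} treats the upper and lower hulls separately, with entropies $\HH^+$ and $\HH^-$ defined by simplices below the upper hull and above the lower hull. This gives the same bound, because $\max(\HH^+,\HH^-)\le\HH\le\HH^++\HH^-+O(1)$. The first inequality is immediate. For the second, take the common refinement of two optimal partitions. Each of its nonsingleton parts lies in an intersection of two simplices that is contained in $\conv S$, and so splits into $O(1)$ safe sets.
\end{remark}

\section{Convex Hull}

\subsection{Lower bound}

Here $d\ge2$ and $c$ are arbitrary constants. Fix a set $S$, a correct algorithm in $\A_c$, and a simplex $B$ with $S$ in its interior.

Consider the run on an ordering $\sigma=(x_1,\dots,x_n)$ of $S$. Suppose that it makes $T$ tests, of which $t_i$ involve the index $i$, so that $\sum_i t_i\le cT$. Substituting the points other than $x_i$ into those $t_i$ tests gives affine functions on $\R^d$. These, together with the $d+1$ affine functions that define $B$, are the \emph{walls} of $i$.

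\begin{lemma}\label{lem:witness}
For every $i$ we have $t_i\ge1$. Moreover, there are $d+1$ points, not necessarily distinct, each the unique common zero of $d$ walls of $i$, whose convex hull $\Delta_i$ contains $x_i$ and meets $S$ in a safe set.
\end{lemma}

\begin{proof}
Let $K$ be the set of $y\in B$ such that replacing $x_i$ by $y$ changes the outcome of none of the $T$ tests. It contains $x_i$ and is defined by one strict or weak inequality per wall. Thus $K$ is convex, and its closure is the polytope obtained by making all the inequalities weak. Let $C=\conv(S\setminus\{x_i\})$.

We claim that the interior of $K$ avoids the boundary of $C$. Otherwise it contains a relatively open piece of a facet $F$ of $C$. Choose nondegenerate positions $y,y'\in K$ close to a point of this piece, with $y$ inside $C$ and $y'$ beyond $F$ and no other facet. With $y$ in place of $x_i$, the hull has the vertices of $C$. With $y'$ it has exactly one more vertex, since each vertex of $C$ lies on a facet other than $F$, and these facets survive. The algorithm gives the same output in both cases, a contradiction. In particular $K\ne B$, so $t_i\ge1$.

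By Carath\'eodory's theorem, $x_i$ lies in the convex hull $\Delta_i$ of $d+1$ vertices of the closure of $K$. Each vertex is the unique common zero of $d$ walls. If $|\Delta_i\cap S|\le d+1$, then $\Delta_i\cap S$ is safe. Otherwise $\Delta_i$ contains $d+1$ points of $S\setminus\{x_i\}$, so its interior meets $C$. That interior lies in the interior of $K$ and hence avoids the boundary of $C$. It follows that $\Delta_i\subseteq C\subseteq\conv S$.
\end{proof}

\begin{theorem}\label{thm:lb}
$\OPT\avg(S)=\Omega(n(\HH(S)+1))$ in every constant dimension $d\ge2$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:witness} gives $T\ge n/c$ for every $\sigma$. To obtain the entropy term, we encode $\sigma$ for a decoder who knows $S$, $B$, the algorithm, and the codes of Lemma~\ref{lem:name}.

Let $N_i$ be the set of indices other than $i$ that occur in the at most $d(d+1)$ tests used to define $\Delta_i$. Then $|N_i|<\kappa$, where $\kappa=cd(d+1)$. Select each index independently with probability $1/\kappa$, and let $I$ consist of the selected indices $i$ for which no member of $N_i$ is selected. Each index lies in $I$ with probability at least $\frac1\kappa(1-\frac1\kappa)^{\kappa-1}\ge\frac1{e\kappa}$. So we can fix a set $I$, depending on $\sigma$, with
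\[
N_i\cap I=\emptyset\ \text{ for all }i\in I,
\qquad\text{and}\qquad
\sum_{i\in I}g(x_i)\ \ge\ \frac{n\HH(S)}{2e\kappa}.
\]
The encoding has five parts:
\begin{enumerate}
\item The outcomes of the tests, in $T$ bits. By simulation, the decoder learns every test function and the indices to which it was applied.
\item The set $I$, in $n$ bits.
\item Each $x_i$ with $i\notin I$, in $\lceil\log n\rceil$ bits.
\item For each $i\in I$, the choice of walls that defines $\Delta_i$, in $d(d+1)\lceil\log(t_i+d+1)\rceil=O(t_i)$ bits. The points indexed by $N_i$ were given in part~3, so the decoder now knows $\Delta_i$.
\item For each $i\in I$, the codeword of $x_i$ in the code for the safe set $\Delta_i\cap S$.
\end{enumerate}
The decoder recovers $\sigma$ and knows where the encoding ends. Since $n\le\sum_i t_i\le cT$, the length is at most
\begin{equation}\label{eq:length}
n\log n-\frac{n\HH(S)}{2e\kappa}+O(T).
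\end{equation}
A prefix code for $n!$ objects has mean length at least $\log n!\ge n\log n-2n$. Averaging~\eqref{eq:length} over $\sigma$, and using $T\ge n/c$ once more, shows that the mean of $T$ is $\Omega(n\HH(S))$.
\end{proof}

\begin{remark}
Passing from a cell to a simplex defined by $O(1)$ constraints is a standard step in geometric sampling~\cite{Cl88}. Omitting a random set of entries that can be recovered from the others is standard in compression arguments; see, for example,~\cite{DTT}.

The proof gives a little more than the statement.
\begin{enumerate}
\item[(a)] At most $2^{-n}n!$ codewords have length at most $\log n!-n$. Hence the bound holds for all but a $2^{-n}$ fraction of the orderings.
\item[(b)] As in~\cite{ABC}, the algorithm need only report the parity of the number of vertices. The proof also gives their bound for upper hulls: replace each of $C$ and $\conv S$ by the region on or below its upper hull.
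\item[(c)] The algorithm may be nondeterministic, provided that each guessed bit costs unit time and every accepting run is correct. Record the guesses of an accepting run in part~1.
\end{enumerate}
\end{remark}

\subsection{Upper bound in 2-d and 3-d}

Now let $d\in\{2,3\}$ and $\eps=1/3000$. No attempt is made to optimize constants. We use two known facts.

\begin{fact}[\cite{Had,YDEP}; see also~\cite{ABRTW}]\label{fact:equi}
For every finite set in $\R^d$, $d\in\{2,3\}$, there are $d$ hyperplanes such that each of their $2^d$ open orthants contains at most a $2^{-d}$ fraction of the set.
\end{fact}

\begin{fact}[\cite{CM}]\label{fact:approx}
Given a set $Q$ of $m$ points, one can deterministically find, in $O(m)$ time, an \emph{approximation} $R\subseteq Q$ of size $O(1)$ such that
\[
\left|\frac{|R\cap\gamma|}{|R|}-\frac{|Q\cap\gamma|}{m}\right|\le\eps
\]
for every intersection $\gamma$ of at most $d$ open halfspaces. The algorithm sees the points only through a polynomial-time oracle that lists all sets $Y\cap\gamma$ for a given $Y\subseteq Q$.
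\end{fact}

The following way of splitting a set is taken from~\cite[Section~5]{ABC}. We include a proof.

\begin{lemma}\label{lem:split}
Given a set $Q$ of $m\ge1/\eps$ points, we can find in $O(m)$ time $d$ hyperplanes, spanned by disjoint $d$-tuples of $Q$, such that each open orthant contains at least $m/10$ points. Every hyperplane misses at least one of these orthants.
\end{lemma}

\begin{proof}
Compute an approximation $R$. A halfspace with $\lfloor\eps m\rfloor+1$ points of $Q$ contains a fraction of $R$ in $(0,3\eps]$, so $|R|\ge1000$. Apply Fact~\ref{fact:equi} to $R$. At most $d^2\le9$ points lie on the hyperplanes, so each orthant contains at least $|R|/8-9$ points of $R$.

Replace the hyperplanes one at a time. The affine functions that weakly agree in sign with the current hyperplane on the unused points of $R$ form a nonzero pointed cone. An extreme ray of this cone gives a hyperplane through $d$ unused points, which we then declare used. An orthant loses only used points, so it keeps at least $|R|/8-18\ge(1/10+\eps)|R|$ points. We find such tuples by trying all choices in $R$.

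For the last claim, write the hyperplanes as $h_i=0$. Consider $f=\alpha_0+\sum_{i\ge1}\alpha_ih_i$ with $\alpha_0\ge0$ and some coefficient nonzero. It is positive on an orthant in which $\alpha_ih_i\ge0$ for all $i$. As all orthants are nonempty, $1,h_1,\dots,h_d$ are linearly independent. Hence every hyperplane is the zero set of such an $f$.
\end{proof}

Apply the lemma recursively, down to depth $\ell$, to obtain a tree. Each node has a set of points and an open convex \emph{cell}, the intersection of the orthants on the path to it. The points that span a node's hyperplanes become \emph{pivots} and are not passed to its children. A node of depth less than $\ell$ with fewer than $1/\eps$ points makes all of them pivots and has no children. Every other point reaches a node of depth $\ell$, called a \emph{bucket}. The tree has $O(8^\ell)$ nodes and pivots, and takes $O(\ell m)$ time to build.

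To \emph{search} with a hyperplane, descend from the root, skipping at each node one orthant that the hyperplane misses. The search reaches every cell that the hyperplane meets, and
\begin{equation}\label{eq:cross}
\text{the nodes reached at depth $j$ hold at most $0.9^j m$ points in total.}
\end{equation}

The same tree answers membership queries. The method is Clarkson's linear programming algorithm~\cite{Cl95}, made deterministic as in~\cite{CM} and combined with a partition as in~\cite{Chan}.

\begin{lemma}\label{lem:query}
Let $P$ consist of the points in the buckets and a further set $D$ of input points, with $|P|>d$. Given $q\in\R^d$, we can decide whether $q\in\conv P$ in $O(|D|+8^\ell+0.9^\ell m)$ time.
\end{lemma}

\begin{proof}
Fix $d+1$ points $p_0,\dots,p_d$ of $P$, with centroid $o$, and include them in all sets $U,V$ below. For $V\subseteq P$, consider the affine functions $f$ with $f(o)=-1$ and $f\le0$ on $V$. Let $f_V$ be the unique one that lexicographically maximizes $(f(q),f(p_1),\dots,f(p_d))$. Then $q\in\conv V$ if and only if $f_V(q)\le0$. The function $f_V$ vanishes at exactly $d$ points of $V$, its \emph{basis}, and it stays optimal if the constraints of the other points are dropped.

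To find $f_V$, start from some $U\subseteq V$. Compute $f_U$, add to $U$ all \emph{violators} $v\in V$ with $f_U(v)>0$, and repeat until there are none. If no point of the basis of $f_V$ is a violator, then $f_U$ is no better than $f_V$. Since $f_V$ is feasible for $U$, this gives $f_U=f_V$. Thus each pass but the last adds a basis point, and there are at most $d+1\le4$ passes. We use this loop twice.

First, start from an approximation of $V$ and find the violators by scanning. They lie in an open halfspace that avoids the approximation, so a pass adds at most $\eps|V|$ points. Computing each $f_U$ recursively gives the recurrence $\tau(v)\le4\tau(3\eps v+O(1))+O(v)$ for the time on $v$ points. So $f_V$ can be found in $O(|V|)$ time.

Second, for $V=P$, start from $D$ and one point of each bucket, and compute each $f_U$ in linear time as just shown. A bucket with a violator also has a point with $f_U\le0$, so its cell meets the hyperplane $f_U=0$. By~\eqref{eq:cross}, there are at most $0.9^\ell m$ violators, and a search finds them in $O(8^\ell+0.9^\ell m)$ time.
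\end{proof}

In the algorithm, $Q$ holds the active points and $D$ holds the pivots of earlier rounds.

\begin{center}
\begin{minipage}{0.92\textwidth}
\begin{tabbing}
00.\ \=\qquad\=\kill
\texttt{hull}$(S)$:\\
1.\> $Q\leftarrow S$, $D\leftarrow\emptyset$\\
2.\> for $j=1,2,4,8,\dots$ while $j\le(\log n)/128$ do\\
3.\>\> build the tree of depth $20j$ on $Q$, and remove its set $D_j$ of pivots from $Q$\\
4.\>\> mark each cell at depth $j$ that is bounded and has all corners in $\conv(Q\cup D)$\\
5.\>\> prune from $Q$ the points in marked cells\\
6.\>\> $D\leftarrow D\cup D_j$\\
7.\> return the hull of $Q\cup D$, computed by a worst-case optimal algorithm
\end{tabbing}
\end{minipage}
\end{center}

Lines 4--5 are skipped if $Q$ is empty. Cells are open, so only interior points of $\conv S$ are pruned, and the output is correct.

Suppose that round $j$ starts with $m$ active points. Line~3 takes $O(jm)$ time. There are at most $8^j$ cells at depth $j$, each with $O(j^3)$ corners that we find by brute force. Also $|D|=O(8^{20j})$. By Lemma~\ref{lem:query}, line~4 takes time
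\[
O\bigl(8^jj^3\,(8^{20j}+0.9^{20j}m)\bigr)\ =\ O(2^{64j}+m)\ =\ O(\sqrt n+m),
\]
because $8\cdot0.9^{20}<1$. The round therefore costs $O(jm+\sqrt n)$.

\begin{theorem}\label{thm:ub}
The running time of \texttt{hull}$(S)$ is $O(n(\HH(S)+1))$ for every ordering of $S$.
\end{theorem}

\begin{proof}
Let $Q_j$ be the set $Q$ when the loop variable takes the value $j$, including the first value that fails the test in line~2. For that value $\log n=O(j)$, and $|D|=O(\sqrt n)$ throughout. So the total time, including line~7, is $O(n+\sum_j j|Q_j|)$.

Let $X$ be a safe set, enclosed in a simplex $\Delta\subseteq\conv S$. Applying Carath\'eodory's theorem to each vertex of $\Delta$ gives a set $W$ of at most $(d+1)^2\le16$ hull vertices with $\Delta\subseteq\conv W$. Call round $j$ \emph{good} if $D_j$ avoids $W$. The sets $D_j$ are disjoint, so all but at most 16 rounds are good.

Hull vertices are never pruned. In a good round we thus have $W\subseteq Q\cup D$ in line~4, and every cell at depth $j$ inside $\Delta$ is marked. A point of $X$ stays active only if its cell meets one of the at most four hyperplanes bounding $\Delta$. By~\eqref{eq:cross}, there are at most $4n\cdot0.9^j$ such points. One of any 17 consecutive rounds is good, so
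\[
|X\cap Q_j|\le\min\{|X|,\ 4n\,2^{-\beta j}\},\qquad\text{where }\beta=2^{-17}\log(10/9).
\]
(For $j<2^{17}$ this bound is trivial.) Put $J=(2/\beta)\log(4n/|X|)$. As $j$ ranges over powers of two,
\[
\sum_j j\,|X\cap Q_j|\ \le\ \sum_{j\le J}j\,|X|+\sum_{j>J}j\,|X|\,2^{-\beta j/2}
\ =\ O\Bigl(|X|\Bigl(\log\frac n{|X|}+1\Bigr)\Bigr).
\]
Summing over the parts $X$ of a partition that attains $\HH(S)$ completes the proof.
\end{proof}

\section{On the Multilinear Model}\label{sec:model}

It remains to check that \texttt{hull} belongs to $\A_{15}$. No change to the algorithm or its analysis is needed. Two tests determine the sign of a multilinear function, so it suffices to express each decision through such signs.

Let $\langle a_1,\dots,a_d\rangle$ be the affine function that maps $x$ to the orientation determinant of $a_1,\dots,a_d,x$. Its coefficients are multilinear in the $a_i$. Both these coefficients and the orientation determinants of input points stay multilinear if one argument is replaced by the centroid $o$: the result is an average of terms that are multilinear or identically zero.

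Let $[g_0,\dots,g_d]$ be the determinant of the coefficient vectors of $d+1$ affine functions. It is multilinear whenever its rows depend multilinearly on \emph{disjoint} sets of input points. This condition holds in every use below. Distinct hyperplanes of the current tree have disjoint pivots, at most one row depends on points of $P=Q\cup D$, and $P$ contains no pivot of the current tree.

\begin{itemize}
\item \emph{Approximations and splitting.} For $|Y|>d$, the subsets of $Y$ cut off by halfspaces are obtained by taking the points strictly on one side of a hyperplane spanned by $d$ points of $Y$, together with any subset of those $d$ points. For $|Y|\le d$, all subsets occur. So the oracle of Fact~\ref{fact:approx} needs only orientation tests. The same is true of trying the tuples in Lemma~\ref{lem:split} and distributing the points.

\item \emph{Corners.} Tree hyperplanes $h_1,\dots,h_d$ meet in a single point $q$ exactly when $[1,h_1,\dots,h_d]\ne0$. In that case, for every affine $g$,
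\begin{equation}\label{eq:corner}
g(q)=\frac{[g,h_1,\dots,h_d]}{[1,h_1,\dots,h_d]}.
\end{equation}
Letting $g$ range over the other defining functions of a cell tells whether $q$ is a corner of it.

\item \emph{Boundedness.} Orient the defining functions of a cell to be positive on it. The cell is unbounded exactly when some $d-1$ of them vanish together on a line, along one direction of which no defining function decreases. The slope of $g$ along this line is proportional to $[1,g,h_1,\dots,h_{d-1}]$.

\item \emph{Searching.} The function $f_V$ is stored as its basis $b_1,\dots,b_d$, and is the multiple of $\langle b_1,\dots,b_d\rangle$ with value $-1$ at $o$. Violators are thus recognized by orientation tests. By Cramer's rule, the orthant to skip in Lemma~\ref{lem:split} is given by signs of determinants with rows among $1,h_1,\dots,h_d,\langle b_1,\dots,b_d\rangle$.

\item \emph{Constant-size linear programs.} List the facets of $\conv V$ by orientation tests. For a facet $b_1,\dots,b_d$, let $\lambda_i$ be the function $\langle o,b_1,\dots,b_{i-1},b_{i+1},\dots,b_d\rangle$ divided by its value at $b_i$. The feasible directions at the corresponding solution are the nonnegative combinations of the functions $-\lambda_i$. So the facet is optimal exactly when each vector $(\lambda_i(q),\lambda_i(p_1),\dots,\lambda_i(p_d))$ is lexicographically positive. The first sign comes from~\eqref{eq:corner}, and the others from orientation tests.

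\item \emph{Line 7.} Use Graham's scan~\cite{Gra}, with the points sorted by a coordinate, in 2-d, and the algorithm of Preparata and Hong~\cite{PH} in 3-d; see~\cite[Chapter~8]{Ede}. These need only coordinate comparisons and orientation tests on input points and their projections.
\end{itemize}

The largest test is the numerator of $\lambda_i(q)$ in 3-d. It involves nine pivots, the four points behind $o$, and two points of a facet, so it has at most 15 arguments. Hence $A=\texttt{hull}$ is in $\A_{15}$, and $\OPT\avg(S)\le\OPT(S)\le T_A(S)$. Theorems~\ref{thm:lb} and~\ref{thm:ub} now prove Theorem~\ref{thm:main}.

\section{Discussion}

The algorithm above is meant to give one complete proof for both dimensions, and its constants are very large. In the plane, the variant of Kirkpatrick and Seidel's algorithm analyzed in~\cite{ABC} remains the natural choice. Theorem~\ref{thm:lb} supplies the matching lower bound for that analysis as well.

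The lower bound uses multilinearity only in Lemma~\ref{lem:witness}, to make the set $K$ a convex polyhedron. Some such assumption is needed, since~\cite{ABC} observes that more general tests can beat $n\HH(S)$. Their question about algebraic tests of bounded degree is not settled here. It would be interesting to know whether replacing simplices by semialgebraic cells of constant complexity leads to matching bounds.

\end{document}
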